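# Which multiplicative measures on partitions have a limit shape?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vershik asked which multiplicative measures on the partitions of $N$ have a limit shape. We treat measures with generating function $\prod_k f(x^k)^{a_k}$, with no regularity assumption on the weights $a_k$. This covers the Gibbs, Bose–Einstein and Fermi–Dirac statistics. We show that all possible limit shapes belong to one family $l_p$, $0\le p\le\infty$. For every $p>0$ we give a necessary and sufficient condition on the weights. For Gibbs and Bose–Einstein statistics with $0<p<\infty$, the existence of the limit shape already forces Gaussian fluctuations. At $p=0$ there is a sharp threshold of order $\log\log$, below which the equivalence of ensembles can fail.

## 1. Introduction

### 1.1 Setting

Record a partition by the numbers $n_k$ of its parts of size $k$. Let $f(z)=1+f_1z+\cdots$ have nonnegative coefficients, with $f_1>0$. Let $a_k\ge0$ be such that each $f^{a_k}$ has nonnegative coefficients. Give a partition the weight $\prod_k[z^{n_k}]f(z)^{a_k}$. Let $c_N$ be the total weight of the partitions of $N$, and let $\mu_N$ be the corresponding probability measure.

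The three classical statistics are *Gibbs* ($f=e^z$), *Bose–Einstein* ($f=1/(1-z)$) and *Fermi–Dirac* ($f=1+z$). Gibbs distributions describe assemblies, permutations with cycle weights $ka_k$, and equilibria of reversible coagulation–fragmentation processes.

**Standing assumptions.** We assume $c_N>0$ for all large $N$, so that $\mu_N$ is defined. We also assume one of the following:

* $f=e^z$ and infinitely many $a_k$ are positive;
* $\sum a_k=\infty$, and $f$ has radius of convergence greater than $1$, or radius $1$ and a pole at $1$.

Put $\nu(y)=\sum_{k>y}n_k$. A nonincreasing $l\ge 0$ on $(0,\infty)$ with $\int l=1$ is a *limit shape* if there are $0<r_N=o(N)$ such that
$$\frac{r_N}{N}\,\nu(r_Nu)\to l(u)\quad\text{in $\mu_N$-probability}$$
at every continuity point $u$ of $l$. This is the definition in [Y], with the requirement $r_N=o(N)$ from [EG]. We identify $l(u)$ with its dilates $\lambda l(\lambda u)$.

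### 1.2 Previous results

Vershik [V] found the shapes for Bose–Einstein and Fermi–Dirac statistics with power weights, and asked for general conditions for a limit shape to exist. Pittel [P] obtained Gaussian fluctuations for uniform partitions. Erlihson and Granovsky [EG] obtained the shape and Gaussian fluctuations for Gibbs weights $a_k\sim Ck^{p-1}$, $p>0$. Other regular families are treated in [B, CZ, DP, RZ].

The most general results I know are the following two.

* Yakubovich [Y] introduced the second class above. Assuming that $\sum_{k\le y}a_k$ is regularly varying of index $p>0$, he proved a limit shape in the grand canonical ensemble. He passes to $\mu_N$ through a local limit theorem. That theorem also needs an equidistribution hypothesis and, for $p\le2$, an estimate $\sum_{k\le y}a_k=Cy^p+O(y^{p-\zeta})$ with $\zeta>1-p/2$.
* Fatkullin and Xue [FX] classified the shapes for Gibbs weights $a_k=e^{-u(k)}$ such that $x^2u''(x)$ has a limit in $[-\infty,\infty]$. They work only in the grand canonical ensemble.

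All these results assume regular weights. We show that a limit shape forces a regularity condition, and that apart from one borderline case this condition alone is sufficient.

### 1.3 Results

Put
$$G(t)=\sum_k a_ke^{kt},\qquad \tau=\sup\{t:G(t)<\infty\}\in[-\infty,\infty],\qquad h(z)=\frac{zf'(z)}{f(z)} .$$
Call the model *singular* if $\tau=0$ and $f$ has a pole at $1$. For finite $\tau$ put
$$b_k=a_ke^{k\tau},\qquad A(y)=\sum_{k\le y}kb_k,\qquad H(u)=\begin{cases}h(e^{-u}),&\tau=0,\\ f_1e^{-u},&\tau\ne0.\end{cases}$$
Define $l_\infty=\mathbf 1_{(0,1)}$ and, for $0\le p<\infty$,
$$l_p(u)=\frac1{\gamma_p}\int_u^\infty v^{p-1}H(v)\,dv,\qquad \gamma_p=\int_0^\infty v^pH(v)\,dv .$$
Here $\gamma_p<\infty$ unless $p=0$ and the model is singular. Consider the following conditions.

* $(C_0)$: $\tau$ is finite, the model is not singular, and $A(y)/y$ is slowly varying and tends to $\infty$.
* $(C_p)$, $0<p<\infty$: $\tau$ is finite and $A$ is regularly varying of index $p+1$.
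* $(C_\infty)$: $\tau>-\infty$, and $G\to\infty$ and $GG''/G'^2\to1$ as $t\uparrow\tau$.

**Theorem 1.**

(a) *If $\mu_N$ has a limit shape, then $(C_p)$ holds for some $p\in[0,\infty]$, and the shape is $l_p$.*

(b) *If $(C_p)$ holds with $0<p\le\infty$, then $\mu_N$ has the limit shape $l_p$.*

**Corollary 2.**

(a) *A limit shape other than $l_0$ exists if and only if $\tau>-\infty$, $G(t)\to\infty$, and $GG''/G'^2$ has a finite limit as $t\uparrow\tau$. The limit is $1+1/p$.*

(b) *A Gibbs distribution has a limit shape continuous on $[0,\infty)$, as required in [EG], if and only if $\sum_{k\le y}a_k\rho^k$ is regularly varying of some index $p>0$ for some $\rho>0$. The shape is then $\Gamma(p,u)/\Gamma(p+1)$.*

(c) *Uniform partitions with parts in an infinite set $\mathcal A$ with $\gcd\mathcal A=1$ have a limit shape if and only if the counting function of $\mathcal A$ is regularly varying of positive index.*

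For $t<\tau$, the grand canonical measure $P_t$ makes the $n_k$ independent, with generating functions $f(ze^{kt})^{a_k}/f(e^{kt})^{a_k}$. Put $S=\sum kn_k$ and $g(t)=\sum a_k\log f(e^{kt})$. Then $E_tS=g'(t)$, $\operatorname{Var}_tS=g''(t)$, and
$$P_t(S=N)=c_Ne^{Nt-g(t)},\qquad P_t(\,\cdot\mid S=N)=\mu_N. \tag{1}$$
This is the conditioning device of Khinchin, Fristedt and Vershik.

**Theorem 3.** *Take one of the three classical statistics. Assume $(C_p)$ with $0\le p<\infty$, and*
$$\liminf_{y\to\infty}\frac{A(y)}{y\log\log y}>0, \tag{2}$$
*which is automatic for $p>0$. In the Fermi–Dirac case assume also that $\sum b_k(1-\cos k\theta)=\infty$ for $0<\theta<2\pi$. Define $t$ by $g'(t)=N$, and put $r=1/(\tau-t)$ and $M=N/r$.*

*Then $c_N\asymp e^{g(t)-Nt}/\sqrt{g''(t)}$, and $\mu_N$ has the limit shape $l_p$. Under $\mu_N$ the process*
$$M^{-1/2}\big(\nu(ru)-E_t\nu(ru)\big)$$
*converges weakly, on each compact subinterval of $(0,\infty)$, to the centred Gaussian process with covariance*
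$$V_0(\max(u,v))-\frac{V_1(u)V_1(v)}{p+1},\qquad V_j(u)=\frac1{\gamma_p}\int_u^\infty w^{p-1+j}|H'(w)|\,dw .$$

The usual local limit theorem is false in this generality. For Gibbs weights $a_1=a_2=a_4=a_6=\dots=1$, with all other weights zero, $P_t(S\text{ is even})\to(1+e^{-2})/2$.

**Theorem 4.** *Let $L\ge1$ be nondecreasing, slowly varying and unbounded, with $\liminf L(y)/\log\log y=0$. There are Gibbs weights $a_k>0$ with $\sum_{k\le y}ka_k\sim yL(y)$ such that:*

(a) *the grand canonical ensemble has a limit shape: with $r=1/|t|$, we have $r\nu(ru)/E_tS\to l_0(u)$ in $P_t$-probability as $t\uparrow 0$;*

(b) *$\limsup_N\mu_N(\text{some part exceeds }N/2)=1$, and $\mu_N$ has no limit shape.*

Thus, for nondecreasing, slowly varying, unbounded $L$, all Gibbs distributions with $\sum_{k\le y}ka_k\sim yL(y)$ have a limit shape **if and only if** $\liminf L(y)/\log\log y>0$. Also, the principle that a grand canonical limit shape passes to $\mu_N$, quoted in [FS, FX], is false for general weights.

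**Scope.** I do not treat products of unrelated factors $f_k(x^k)$. Within the present class, the only undecided models are those satisfying $(C_0)$ but not covered by Theorem 3. Theorem 4 shows that $(C_0)$ alone is not sufficient there.

**Related ideas.** The dichotomy in Theorem 1(a) resembles the gamma/normal dichotomy for exponential families [BKR]. Step 1 of Section 3 is close to results on connectedness in [BBCR]. Both $\log\log$ growth and the divergence condition in Theorem 3 appear in Cassels' theorem on complete sequences [C].

## 2. Preliminaries

We use Potter's bounds, Karamata's integration and Tauberian theorems, and the monotone density theorem, in their standard forms [BGT, §§1.5–1.7]. Constants $c,C>0$ may depend on the model and on fixed parameters.

The $j$th cumulant of $n_k$ is $a_k(z\partial_z)^j\log f(z)$ at $z=e^{kt}$. Either $f=e^z$ or $\tau\le0$. Put $q_k=1+1/(k|t|)$ in singular models and $q_k=1$ otherwise. The behaviour of $f$ at $0$ and at $1$ gives, uniformly in $k$ and $t<\tau$,
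$$E_tn_k\asymp q_ka_ke^{kt},\qquad |\mathrm{cum}_j(n_k)|\le C_jq_k^ja_ke^{kt}. \tag{3}$$
Hence, if $a_{k_1}a_{k_2}>0$ and $k_1\asymp k_2$,
$$\frac{E_{t'}n_{k_2}/E_tn_{k_2}}{E_{t'}n_{k_1}/E_tn_{k_1}}\asymp e^{(t'-t)(k_2-k_1)}. \tag{4}$$
For finite $\tau$, as $k\to\infty$ and uniformly in $\delta=\tau-t>0$,
$$E_tn_k=(1+o(1))\,b_kH(k\delta),\qquad \operatorname{Var}_tn_k=(1+o(1))\,b_k|H'(k\delta)|. \tag{5}$$
The function $H$ is positive and decreasing, and $H(u)\sim f_1e^{-u}$ at infinity. At $0$ it has a finite limit, except in singular models, where $H(u)\sim c/u$.

Put
$$T(y)=\int_0^y\nu=\sum_k\min(k,y)\,n_k,\qquad \Lambda(u)=\int_0^ul .$$
By Scheffé's lemma, if $l$ is a limit shape then
$$\sup_u|T(r_Nu)/N-\Lambda(u)|\to0\quad\text{in $\mu_N$-probability}. \tag{6}$$
Conversely, by concavity, convergence in (6) for each fixed $u$ implies that $l$ is a limit shape.

We associate with $l$ the probability measure $m(du)=-u\,dl(u)$ on $(0,\infty)$. Its distribution function is $\Lambda(u)-ul(u)$ at continuity points, and it determines $l$.

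## 3. Necessity: proof of Theorem 1(a)

Assume that $l$ is a limit shape. Define $r_N>0$ arbitrarily for the finitely many remaining $N\ge0$.

### Step 1. We have $\tau>-\infty$ and $G(t)\to\infty$ as $t\uparrow\tau$.

By (6) and $r_N=o(N)$, the probability $f_1a_N/c_N$ of the one-part partition tends to $0$.

Suppose the claim fails, and put $G(\tau)=0$ if $\tau=-\infty$. Then $G(\tau)<\infty$, and either $f=e^z$ or $\tau<0$. For large $K$ define $t_K$ by $\sum_{k\le K}a_ke^{kt_K}=G(\tau)+1$. Then $t_K\downarrow\tau$. So for every fixed $K_0$,
$$\liminf_{K\to\infty}\sum_{K_0<k\le K}a_ke^{kt_K}\ge1 .$$
On the other hand, $\log f(z)\le Cz$ in the relevant range, so
$$\sum_{k\le K}c_ke^{kt_K}\le\prod_{k\le K}f(e^{kt_K})^{a_k}\le C' .$$
Therefore $\sup_{k>K_0}a_k/c_k\ge1/C'$ for every large $K_0$, a contradiction.

By (1), it follows that $S\to\infty$ in $P_t$-probability as $t\uparrow\tau$. (If $\tau=\infty$, note that $g$ grows at least exponentially.)

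### Step 2. Passing to expectations.

Write $\bar T=E_tT$ and $\bar\nu=E_t\nu$.

**Lemma 5.** *There are a function $N(t)$ and a continuous function $r(t)$ such that $r\to\infty$ and $N/r\to\infty$ as $t\uparrow\tau$, and at every continuity point of $l$,*
$$\frac rN\,\bar\nu(ru)\to l(u),\qquad m_t(0,u]\to m(0,u],\quad\text{where}\quad m_t=\frac1{N(t)}\sum_kk\,E_tn_k\;\delta_{k/r(t)} .$$

*Proof.* Fix $\varepsilon>0$. We first show that, with probability at least $1-C\varepsilon-o(1)$,
$$|T(y)-\bar T(y)|\le\varepsilon\bar T(y)+\varepsilon S+\varepsilon^{-2}y\quad\text{for all }y. \tag{7}$$
In a nonsingular model, $\operatorname{Var}n_k\le C\,En_k$. Put $d_k=\varepsilon\sum_{i\ge k}En_i+\varepsilon^{-2}$. The Hájek–Rényi inequality, applied in order of decreasing $k$, gives
$$P_t\Big(\exists j:\Big|\sum_{k\ge j}(n_k-En_k)\Big|>d_j\Big)\le\sum_k\frac{\operatorname{Var}n_k}{d_k^2}\le C\int_0^\infty\frac{dx}{(\varepsilon x+\varepsilon^{-2})^2}=C\varepsilon .$$
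Off this event $|\nu-\bar\nu|\le\varepsilon\bar\nu+\varepsilon^{-2}$, and integration gives (7).

In a singular model put $\delta=|t|$. The same argument handles the parts $k>1/\delta$. For $k\le1/\delta$, (3) gives $E(kn_k)\asymp a_k/\delta$ and $\operatorname{Var}(kn_k)\le Ca_k/\delta^2$. Also $B=\sum_{k\le1/\delta}a_k\to\infty$. Hence $S\ge cB/\delta$ with probability tending to one, and Kolmogorov's inequality gives
$$\max_{j\le1/\delta}\Big|\sum_{k\le j}k(n_k-En_k)\Big|=O_P(\sqrt B/\delta)=o_P(S).$$
Since $\min(k,y)/k$ is nonincreasing in $k$ and lies in $[0,1]$, Abel summation bounds the contribution of these parts to $|T-\bar T|$ by this maximum. This proves (7).

Now use (1), (6) and Step 1, and let $\varepsilon=\varepsilon(t)\to0$ slowly. We obtain events $\mathcal E_t$, of probability tending to one, on which (7) holds and
$$r_S\le\varepsilon^3S,\qquad \sup_u|T(r_Su)/S-\Lambda(u)|\le\varepsilon .$$
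So for each fixed $u$, uniformly on $\mathcal E_t$,
$$\bar T(r_Su)=S\,(\Lambda(u)+o(1)). \tag{8}$$

Take two partitions in $\mathcal E_t$, of sizes $S\ge S'$. Apply (7) to the second one at $y=r_Su$. Its function $T$ is at most $S'$, so (8) gives $S'\ge S(\Lambda(u)-o(1))$. As $u$ is arbitrary, $S'\sim S$ uniformly.

Also $r_{S'}\sim r_S$ uniformly. Otherwise (8) and the monotonicity of $\bar T$ would give $\Lambda(\lambda u)\le\Lambda(u)$ for some $\lambda>1$ and all $u$. This is false for small $u$.

Let $N(t)$ be the size of any partition in $\mathcal E_t$. Define $r(t)$ by
$$E_t\frac{r_S}{r_S+r(t)}=\frac12 .$$
It is continuous, because $P_t$ is continuous in total variation, and $r(t)\sim r_S$ on $\mathcal E_t$. Thus $N\to\infty$, $N/r\to\infty$ and $\bar T(ru)/N\to\Lambda(u)$. Concavity gives the convergence of $\bar\nu$. The identity $\sum_{k\le y}kEn_k=\bar T(y)-y\bar\nu(y)$ gives that of $m_t$.

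To see that $r\to\infty$, it suffices to show $\sum_{k\le K}kEn_k=o(N)$ for each fixed $K$. In a nonsingular model with finite $\tau$, the sum is bounded. In a singular model it is $O(1/\delta)$, while $N\ge cB/\delta$. If $\tau=\infty$, choose $k>K$ with $a_k>0$; then $N\ge ce^{kt}$, while the sum is $O(e^{Kt})$. ∎

### Step 3. The case where $m$ is not a point mass.

Fix $t_0<\tau$. For large $R$, let $t_R$ be the first $t\ge t_0$ with $r(t)=R$. Then $t_R\uparrow\tau$. Write $N_R=N(t_R)$.

*An upper bound for $\tau-t_R$.* Choose $u_1<u_2$ in the support of $m$, and $\lambda>1$ with $\lambda u_1<u_2$. Take small open intervals $I_1\ni\lambda u_1$ and $I_2\ni u_2$ with disjoint closures in $(0,\infty)$. Put
$$\mathcal M_t(I)=\sum_{k\in RI}kE_tn_k .$$
For $t=t_R$ and $t'=t_{\lambda R}$, Lemma 5 gives $\mathcal M_t(I_2)\ge cN_R$ and $\mathcal M_{t'}(I_1)\ge cN_{\lambda R}$. It also gives $\mathcal M_t(I_1)\le2N_R$ and $\mathcal M_{t'}(I_2)\le2N_{\lambda R}$. With (4),
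$$c\,e^{c(t'-t)R}\le\frac{\mathcal M_{t'}(I_2)/\mathcal M_t(I_2)}{\mathcal M_{t'}(I_1)/\mathcal M_t(I_1)}\le C .$$
So $t_{\lambda R}-t_R\le C/R$. Summing along $R,\lambda R,\lambda^2R,\dots$ shows that $\tau$ is finite and that $\beta_R:=R(\tau-t_R)\le C$.

*A lower bound.* Suppose $\beta_R\to0$ along a sequence. Then also $R(\tau-t_{2R})\to0$. By (5) and the behaviour of $H$ at $0$, the ratio $E_{t_{2R}}n_k/E_{t_R}n_k$ is asymptotically independent of $k$, for $k/R$ in compact subsets of $(0,\infty)$. So $m$ is proportional, and hence equal, to its image under $u\mapsto2u$. No probability measure on $(0,\infty)$ has this property. Thus $\beta_R\asymp1$.

*Convergence of $\beta_R$.* Put $\alpha_R=N_R^{-1}\sum_kkb_k\,\delta_{k/R}$. By (5), on compact subsets of $(0,\infty)$,
$$m_{t_R}(du)=(1+o(1))\,H(\beta_Ru)\,\alpha_R(du).$$
Let $I=[u_1/4,4u_1]$. Both $I$ and $2I$ contain $u_1$ in their interior, so $\alpha_R(I)\asymp\alpha_R(2I)\asymp1$. By definition,
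$$N_R\,\alpha_R(2^jI)=N_{2^jR}\,\alpha_{2^jR}(I).$$
The case $j=1$ gives $N_{2R}\asymp N_R$. Hence, for all large $R$ and all $j\ge0$,
$$C^{-j-1}\le\alpha_R(2^jI)\le C^{j+1}. \tag{9}$$
Let $\beta$ be a limit point of $\beta_R$. Along the corresponding sequence, $\alpha_R$ converges vaguely to $\alpha(du)=m(du)/H(\beta u)$. By (9), and since $H(u)\asymp e^{-u}$ at infinity, $\int e^{su}\,m(du)$ is finite for $s<\beta$ and infinite for $s>\beta$. So $m$ determines $\beta$. Therefore $\beta_R\to\beta$ and $\alpha_R\to\alpha$ as $R\to\infty$ through all real values.

*Regular variation.* For $u\le1$ we have $\alpha_R(0,u]\le Cm_{t_R}(0,u]$, so no mass accumulates at $0$. Thus $A(Ru)/N_R\to\alpha(0,u]$ at continuity points. The limit is finite and not identically zero.

If $A$ is nondecreasing and $A(Ry)/A(R)$ has a finite limit for a dense set of $y>0$, then that limit is a power of $y$ [F, VIII.8]. Hence $A$ is regularly varying, say of index $p+1$, and $\alpha(0,u]=cu^{p+1}$. Then $A(R)/R\sim cN_R/R\to\infty$, which forces $p\ge0$.

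Finally, $m(du)$ is proportional to $u^pH(\beta u)\,du$. So $\gamma_p<\infty$, condition $(C_p)$ holds, and $l$ is a dilate of $l_p$.

### Step 4. The case where $m$ is a point mass.

Rescale so that $m=\delta_1$ and $l=l_\infty$. Write $r=r(t)$. We claim that for each fixed $s>0$ and all $t$ near $\tau$,
$$t+s/r<\tau,\qquad r/2<r(t')<2r\quad\text{for }t\le t'\le t+s/r. \tag{10}$$
Suppose not. The function $r(\cdot)$ is continuous and tends to infinity. So along a sequence $t\uparrow\tau$ there are $t'\in(t,t+s/r]$ with $t'<\tau$ and $r(t')=\lambda r$, where $\lambda\in\{\frac12,2\}$ is fixed. Take $R=r$ and small disjoint neighbourhoods $I_1$ of $1$ and $I_\lambda$ of $\lambda$. Lemma 5 gives $\mathcal M_t(I_\lambda)=o(\mathcal M_t(I_1))$ and $\mathcal M_{t'}(I_1)=o(\mathcal M_{t'}(I_\lambda))$. This contradicts (4).

By (10), $(\tau-t)r\to\infty$. Hence $E_tn_k=(1+o(1))f_1a_ke^{kt}$ uniformly for $k>r/4$, and likewise at $t'=t+1/r$. Lemma 5 at $t'$ and (10) give
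$$N(t')\sim\sum_{r/4<k\le3r}kE_{t'}n_k=O(N(t)),\qquad \sum_{k>3r}a_ke^{kt}e^{k/r}=o(N(t')/r).$$
So the terms $k>3r$ contribute $o(N(t)r^{j-1})$ to $G^{(j)}(t)$, for $j=1,2,3$. By (3) and Lemma 5, so do the terms $k\le r/4$. Therefore $f_1G^{(j)}(t)\sim N(t)r^{j-1}$, and $G'G'''/G''^2\to1$. It follows that
$$(G'^2/G'')'=G'\,(2-G'G'''/G''^2)\sim G' .$$
Since $G\to\infty$, integration gives $G'^2/G''\sim G$. This is $(C_\infty)$. ∎

## 4. Sufficiency: proof of Theorem 1(b)

Assume $(C_p)$, for now with $0\le p\le\infty$. Put $r(t)=1/(\tau-t)$ if $p<\infty$, and $r=G'/G$ if $p=\infty$. Put $N(t)=g'(t)$ and $M=N/r$. Define $m_t$ as in Lemma 5, and let $m$ and $\Lambda$ correspond to $l_p$. For $K\ge2$ let $W=(r/K,Kr]$. Let $g_W$ and $S_W$ be the sums $g$ and $S$ restricted to $k\in W$.

**Lemma 6.** *As $t\uparrow\tau$:*

1. *$r\to\infty$, $M\to\infty$, and $m_t\to m$ weakly.*
2. *For fixed $|s|<1$ we have $r(t+s/r)\asymp r$ and $g'(t+s/r)/g'(t)\to Z(s)$. Here $Z(s)=(1-s)^{-p-1}$ if $p<\infty$, and $Z(s)=e^s$ if $p=\infty$.*
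3. *If $p>0$, then $\lim_{K\to\infty}\limsup_{t\uparrow\tau}\,(g(t)-g_W(t))/M=0$.*
4. *If $p=\infty$, then $r=M^{o(1)}$.*

*Moreover, if $\tau$ is finite, then for each $\varepsilon>0$,*
$$\sum_{y<k\le(1+\varepsilon)y}b_k\to\infty\qquad(y\to\infty). \tag{11}$$

*Proof.* Let $p<\infty$. Regular variation gives (11). Together with Potter's bounds it also gives
$$\frac1{A(r)}\sum_kkb_k\,\varphi(k/r)\to(p+1)\int_0^\infty\varphi(u)u^p\,du. \tag{12}$$
This holds for piecewise continuous $\varphi$ that decay exponentially at infinity and are bounded near $0$. If $p>0$, it also allows $\varphi(u)=O(1/u)$ near $0$.

With (5), this yields $g'(t)\sim(p+1)\gamma_pA(r)$, and assertions 1 and 2 follow. For $p>0$, Karamata's theorem gives $g(t)/M\to1/p$. By (12),
$$\frac{g_W(t)}M\to\frac1{\gamma_p}\int_{1/K}^Ku^{p-1}\int_u^\infty H(v)\,dv\,du .$$
The right side tends to $1/p$ as $K\to\infty$, which proves 3.

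Let $p=\infty$. The function $r=(\log G)'$ is increasing. It is unbounded: for finite $\tau$ because $G\to\infty$, and for $\tau=\infty$ because infinitely many $a_k$ are positive. Also $(1/r)'=1-GG''/G'^2\to0$. Hence $(\tau-t)r\to\infty$, $r(t+s/r)\sim r$, $G(t+s/r)\sim e^sG(t)$, and $\log r=o(\log G)$.

The probability measure $G^{-1}\sum a_ke^{kt}\delta_{k/r}$ has mean $1$ and variance tending to $0$. By (3), $kE_tn_k\le C(k+o(r))a_ke^{kt}$ for all $k$. For $k>r/K$, both $E_tn_k$ and $a_k\log f(e^{kt})$ equal $(1+o(1))f_1a_ke^{kt}$. So $m_t\to\delta_1$, $g'\sim f_1G'$ and $g_W\sim f_1G$. Integration gives $g\sim f_1G\sim M$. This proves 1–4. For (11), choose $t$ with $r(t)=(1+\varepsilon/2)y$; the sum is then at least $(1-o(1))G(t)$. ∎

**Lemma 7.** *For fixed $u,\varepsilon>0$ there is $c>0$ such that, for $t$ near $\tau$,*
$$P_t\big(|T(ru)/N-\Lambda(u)|>\varepsilon\big)\le e^{-cM}.$$

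*Proof.* Write $X=T(ru)/r=\sum\phi_kn_k$, where $0\le\phi_k\le k/r$. By Lemma 6, $EX/M\to\Lambda(u)$. Each function $x\mapsto\log Ee^{x(n_k-En_k)}$ is convex with its minimum at $0$. Therefore
$$\log Ee^{s(X-EX)}\le g(t+s/r)-g(t)-sM\le|s|M\big(|Z(s)-1|+o(1)\big).$$
Apply Markov's inequality with small $s$ of either sign. ∎

By (1) and Lemma 7, Theorem 1(b) follows from the next lemma, which replaces the local limit theorem.

**Lemma 8.** *Let $0<p\le\infty$, and for large integers $N$ define $t$ by $g'(t)=N$. Then $P_t(S=N)\ge e^{-o(M)}$.*

*Proof.* Fix a large $K$ and put $\Delta=rM^{2/3}$. We let the parts in $W$ fall short of $N$ by about $2\Delta$, and make up the difference exactly with parts outside $W$.

By Lemma 6, $g_W'(t-\frac1{2r})<N-2\Delta<g_W'(t+\frac1{2r})$ for large $N$. Choose $t'$ with $|t'-t|\le\frac1{2r}$ and $g_W'(t')=N-2\Delta$. By (3), $\operatorname{Var}_{t'}S_W=O(r^2M)=o(\Delta^2)$. So
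$$P_{t'}(\Delta\le N-S_W\le3\Delta)\ge\tfrac12. \tag{13}$$
Let $c_n^*$ be the total weight of the partitions of $n$ with no part in $W$. We claim that
$$c_n^*e^{nt'}\ge e^{-o(M)}\qquad(\Delta\le n\le3\Delta). \tag{14}$$

Suppose $\tau=\infty$. Then $f=e^z$ and $p=\infty$. Fix finitely many sizes with positive weight and greatest common divisor $1$. Using only these gives $c_n^*\ge e^{-Cn\log n}$. Since $t'>0$ and $\Delta=M^{2/3+o(1)}$, (14) follows.

Suppose $\tau$ is finite. Put $d_n=c_ne^{n\tau}$ and $d_n^*=c_n^*e^{n\tau}$. A partition of $n$ has at most one part larger than $n/2$, so
$$d_n\ge f_1\sum_{n/2<k\le2n/3}b_k\,d_{n-k}. \tag{15}$$
By (11), the coefficients on the right sum to at least $1$ for large $n$. Also $d_n>0$ for large $n$. By induction there is $\eta>0$ with $d_n\ge\eta$ for all large $n$.

For $2Kr\le n\le6Kr$, use one part $k\in(n-r/K,\,n-r/(2K)]$ and any partition of $n-k$. None of these parts lies in $W$. By (11), $d_n^*\ge\eta$ when $N$ is large. For $n>6Kr$, inequality (15) also holds for $d^*$. So by induction $d_n^*\ge\eta$ for all $n\ge2Kr$.

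Finally, $(\tau-t')\Delta$ is $O(M^{2/3})$ if $p<\infty$, and at most $M^{2/3+o(1)}$ if $p=\infty$. This proves (14).

Together, (13) and (14) give $c_Ne^{Nt'}\ge e^{g_W(t')-o(M)}$. By (1) and the convexity of $g_W$,
$$\log P_t(S=N)\ge-\big(g(t)-g_W(t)\big)-\frac{N-g_W'(t)}{2r}-o(M).$$
Divide by $M$, let $N\to\infty$ and then $K\to\infty$, and apply Lemma 6. ∎

**Proof of Corollary 2.** Let $0<p<\infty$ and let $\tau$ be finite. By Karamata's theorems and the monotone density theorem, the following are equivalent:

* condition $(C_p)$;
* $\sum_{k\le y}b_k$ is regularly varying of index $p$;
* $G(\tau-\delta)$ is regularly varying of index $-p$ as $\delta\downarrow0$.

They imply $G'\sim pG/\delta$ and $G''\sim(p+1)G'/\delta$, so $GG''/G'^2\to1+1/p$.

Conversely, suppose $G\to\infty$ and $GG''/G'^2\to1+1/p$. Then $(G/G')'\to-1/p$. Since $G/G'>0$, $\tau$ is finite. Since $G\to\infty$, we have $G/G'\to0$. Hence $G/G'\sim\delta/p$, which gives the third condition.

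As $GG''\ge G'^2$ always, Theorem 1 now gives (a). For (b), note that $l_0$ is unbounded and $l_\infty$ is discontinuous. In (c) the model is singular, which excludes $(C_0)$. Also $G(t)\le1/|t|$, whereas $(C_\infty)$ would give $|t|(\log G)'\to\infty$. ∎

**Example.** Erlihson and Granovsky expected that, for a wide class of measures, a threshold for the largest part implies a limit shape [EG, Remark 4.4]. By their Proposition 2.4, having a threshold means that there is no gelation: the largest part is $o(N)$ in probability. The implication already fails for the Gibbs weights $a_k=2+\sin\log k$.

Indeed, $A(y)\sim y^2\big(1+\frac15(2\sin\log y-\cos\log y)\big)$ and $G(t)\le3/|t|$, so no $(C_p)$ holds and there is no limit shape. Under $\mu_N$ we have $En_k=a_kc_{N-k}/c_N$. The expected number of ordered pairs of parts of sizes $i$ and $k-i$ is $a_ia_{k-i}c_{N-k}/c_N$. Summed over $k>\varepsilon N$ and $k/3\le i\le2k/3$, this is at most $9/\varepsilon^2$. So $\sum_{k>\varepsilon N}En_k=O(\varepsilon^{-3}/N)$, and there is no gelation.

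## 5. Fluctuations: proof of Theorem 3

Put $L(y)=A(y)/y$, and for $y\le\infty$ put
$$\Psi_y(\theta)=\sum_{k\le y}b_k(1-\cos k\theta).$$
Every sum $\Psi$ of this form, over any set of indices, satisfies
$$\Psi(\theta\pm\theta')\le2\Psi(\theta)+2\Psi(\theta'). \tag{16}$$
By regular variation, $\sum_{k\le y}k^2b_k\ge cy^2L(y)$ for large $y$. Hence, for a small fixed $\xi_0>0$,
$$\Psi_y(\xi)\ge c\,\xi^2y^2L(y)\quad(|\xi|\le1/y),\qquad \Psi_y(\xi)\ge cL(1/|\xi|)\quad(1/y<|\xi|\le\xi_0). \tag{17}$$

**Lemma 9.** *For each $\kappa>0$ and all large $y$,*
$$\int_{-\pi}^\pi e^{-\kappa\Psi_y(\theta)}\,d\theta\le\frac{C_\kappa}{y\sqrt{L(y)}} .$$

*Proof.* Fix an integer $Q\ge3$ and put $\psi_j=\Psi_{Q^{j+1}}-\Psi_{Q^j}$. Uniformly for $1\le x\le Q$,
$$\frac{\psi_j(xQ^{-j})}{L(Q^j)}\to(p+1)\int_1^Qu^{p-1}(1-\cos xu)\,du\ge\log Q-2 .$$
By (2), $L(Q^j)\ge c\log j$ for large $j$, with $c$ independent of $Q$. So we can choose $Q$ and $j_0\ge2$ such that
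$$\kappa\psi_j(\xi)\ge16\log j\qquad(j\ge j_0,\ \ Q^{-j}\le|\xi|\le Q^{1-j}).$$
By monotonicity and regular variation, it suffices to treat $y=Q^J$.

Call $j$ *bad* for $\theta$ if $\kappa\psi_j(\theta)\ge4\log j$. If $j$ is bad for neither $\theta$ nor $\theta'$, and $|\theta-\theta'|\le Q^{1-j}$, then (16) forces $|\theta-\theta'|\le Q^{-j}$.

For $F\subset\{j_0,\dots,J-1\}$, let $E_F$ be the set of $\theta$ whose bad indices in this range are exactly $F$. Cover $E_F$ successively by intervals of length $Q^{-j}$. At an index in $F$, the number of intervals grows by a factor of at most $Q$. At any other index it does not grow. Thus $E_F$ is covered by $CQ^{|F|}$ closed intervals of length $1/y$.

Let $\theta_0$ minimise $\Psi_y$ on one such interval. On that interval, (16) and (17) give $4\Psi_y(\theta)\ge c(\theta-\theta_0)^2y^2L(y)$. So the integral of $e^{-\kappa\Psi_y/2}$ over it is at most $C/(y\sqrt{L(y)})$. On $E_F$, the other factor $e^{-\kappa\Psi_y/2}$ is at most $\prod_{j\in F}j^{-2}$. Summing over $F$ costs a factor of at most $\prod_j(1+Qj^{-2})<\infty$. ∎

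Now let $t,r,M$ be as in the theorem, and put $\sigma^2=g''(t)$. Probabilities and expectations refer to $P_t$. By (5) and (12), $\sigma^2\sim(p+1)r^2M\asymp r^2L(r)$.

Fix $0<\varepsilon\le1$ and put $y=\varepsilon r$. Fix a finite sum $\phi=\sum_i\lambda_i\mathbf 1_{(u_i,\infty)}$ with all $u_i\ge\varepsilon$. Define
$$X=M^{-1/2}\sum_k\phi(k/r)(n_k-En_k),\qquad \chi_N(\theta)=Ee^{iX+i\theta(S-N)},\qquad \omega_N(\theta)=Ee^{i\theta(S-N)} .$$

**Step 1. The unconditioned limit.** For fixed $s$, write $X+s(S-N)/\sigma=\sum z_k(n_k-En_k)$. Then $|z_k|\le C(k/r)M^{-1/2}$. By (3) and (12), the $j$th cumulant of this sum is $O(M^{1-j/2})$. Computing the variance from (5) and (12), we get
$$\chi_N(s/\sigma)\to e^{-(v+2ws+s^2)/2}, \tag{18}$$
where
$$v=\sum_{i,j}\lambda_i\lambda_jV_0(\max(u_i,u_j)),\qquad w=\frac{1}{\sqrt{p+1}}\sum_i\lambda_iV_1(u_i).$$

**Step 2. Upper bounds.** For each classical $f$, direct calculation gives $|f(ze^{i\vartheta})|/f(z)\le e^{-cz(1-\cos\vartheta)}$ at the values $z=e^{kt}$. Since $X$ involves only parts $k>y$,
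$$|\chi_N(\theta)|\le e^{-c\Psi_y(\theta)}. \tag{19}$$
In the same way, Fourier inversion and Lemma 9 give
$$\max_nP\Big(\sum_{k\le y}kn_k=n\Big)\le C/\sigma. \tag{20}$$
This remains true, with a different $C$, if one fixed index is omitted from the sum.

**Step 3. Locating the peaks.** On $\mathbb R/2\pi\mathbb Z$, let $\mathcal H_B=\{\Psi_\infty\le B\}$ and $\mathcal H=\bigcup_B\mathcal H_B$. By (16), (17) and $L\to\infty$, the points of $\mathcal H_B$ are uniformly separated. So $\mathcal H_B$ is finite and $\mathcal H$ is countable.

For fixed $B$, every point of $\{\Psi_y\le B\}$ lies within $O(1/\sigma)$ of $\mathcal H_B$. To see this, suppose $\Psi_y(\theta_N)\le B$, and pass to a subsequence with $\theta_N\to\theta$. Fatou's lemma gives $\theta\in\mathcal H_B$. By (16), $\Psi_y(\theta_N-\theta)\le4B$. By (17), $|\theta_N-\theta|=O(1/\sigma)$.

**Step 4. All peaks have the same profile.** For fixed $\theta\in\mathcal H$ and $s\in\mathbb R$, we claim
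$$\chi_N(\theta+s/\sigma)-\omega_N(\theta)\,\chi_N(s/\sigma)\to0. \tag{21}$$
Let $\|x\|$ be the distance from $x$ to $2\pi\mathbb Z$. Both terms are products over $k$ of factors of modulus at most $1$. Corresponding factors differ by a covariance. By the Cauchy–Schwarz inequality, the difference in (21) is therefore at most
$$\sum_k\|k\theta\|\,|z_k|\operatorname{Var}n_k .$$
In a nonsingular model $\operatorname{Var}n_k\le Cb_k$, so each term tends to $0$. Since $\sum z_k^2\operatorname{Var}n_k$ is bounded, the terms $k>k_0$ sum to at most $C(\sum_{k>k_0}b_k\|k\theta\|^2)^{1/2}$. This tends to $0$ as $k_0\to\infty$, because $\theta\in\mathcal H$.

The only singular case is Bose–Einstein with $\tau=0$. There (21) is trivial for $\theta=0$. For $\theta\ne0$, choose $k$ with $a_k>0$ and $\|k\theta\|>0$. This is possible because the sizes of positive weight have greatest common divisor $1$. The $k$th factors of $\chi_N(\theta+s/\sigma)$ and $\omega_N(\theta)$ both tend to $0$. This proves (21).

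**Step 5. Inversion.** From any subsequence, extract a further one along which $\omega_N(\theta)\to\omega(\theta)$ for all $\theta\in\mathcal H$. Take $\phi=0$ and integrate $|\omega_N|$ over the $1/\sigma$-neighbourhoods of finitely many points of $\mathcal H$. By (18), (19), (21) and Lemma 9, we get $\sum_{\mathcal H}|\omega(\theta)|<\infty$. So we may define the singular series
$$\mathfrak S(j)=\sum_{\theta\in\mathcal H}\omega(\theta)e^{ij\theta},\qquad j\in\mathbb Z .$$
By (19) and Lemma 9, $\sigma\int_{\Psi_y>B}|\chi_N|\le Ce^{-cB}$. Steps 1, 3 and 4 evaluate the integral near the remaining peaks. Letting $B\to\infty$, we obtain for each fixed $j$
$$\sqrt{2\pi}\,\sigma\,E[e^{iX};S=N-j]\to e^{-(v-w^2)/2}\,\mathfrak S(j). \tag{22}$$
Taking $\phi=0$ shows that $\mathfrak S(j)\ge0$.

**Step 6. Positivity.** In the Fermi–Dirac case $\mathcal H=\{0\}$ by hypothesis. In the singular case $\omega(\theta)=0$ for $\theta\ne0$. In both cases $\mathfrak S\equiv1$.

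In the remaining cases, fix $k$ with $a_k>0$. Then $n_k$ is Poisson or negative binomial with bounded mean, and $P(n_k=i+1)\ge cP(n_k=i)/(i+1)$ for all $i$. Hence
$$P(S=n)\ge c\,E[(n_k+1)^{-1};S=n-k].$$
By (20) with the index $k$ omitted, $E[n_k+1;S=n-k]\le C/\sigma$. The Cauchy–Schwarz inequality gives $P(S=n-k)^2\le CP(S=n)/\sigma$. In the limit,
$$\mathfrak S(j+k)^2\le C\,\mathfrak S(j).$$
If $\mathfrak S(0)=0$, then $\mathfrak S$ vanishes on the semigroup generated by $\{k:a_k>0\}$, which contains all large integers. But the Cesàro mean of $\mathfrak S$ is $\omega(0)=1$. So $\mathfrak S(0)>0$.

**Step 7. Conclusion.** The initial subsequence was arbitrary. So (22) gives
$$P(S=N)\asymp1/\sigma,\qquad E[e^{iX}\mid S=N]\to e^{-(v-w^2)/2} .$$
By (1), these are the estimate for $c_N$ and the convergence of finite-dimensional distributions. Since $E\nu(ru)/M\to l_p(u)$, the limit shape follows.

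It remains to prove tightness. Under $P_t$ the process is a normalised sum of independent terms with a continuous limiting variance function. So $\max_{k>y}\operatorname{Var}n_k=o(M)$, and (3) gives Lyapunov's condition with fourth moments. The functional central limit theorem therefore holds under $P_t$. By (20) and $P(S=N)\asymp1/\sigma$, we have $\mu_N(\mathcal E)\le CP_t(\mathcal E)$ for every event $\mathcal E$ depending only on $(n_k)_{k>y}$. So tightness passes to $\mu_N$. ∎

## 6. Failure of the equivalence of ensembles: proof of Theorem 4

We first make the binary digits of the total mass slightly biased, so that some $c_N$ are unusually small. A tiny extra weight then creates a giant part.

**The base weights.** Since $L$ is monotone, we can choose $0=J_0<J_1<J_2<\cdots$ with $L(2^{J_i})\le i^{-2}\log J_i$ for $i\ge1$. Put $w_0=0$, and $w_j=i$ for $J_{i-1}<j\le J_i$. Then $w_j\le j$ and $w_j\to\infty$. On the $j$th block $2^j\le k<2^{j+1}$, put
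$$a_k^0=\begin{cases}2^{j-w_j}L(k)/k,&2^{j-w_j}\mid k,\\ 0,&\text{otherwise.}\end{cases}$$
This block has total weight at most $L(2^{j+1})$. The sum $\sum_{k\le y}ka_k^0$ is a Riemann sum for $\int_1^yL$ with relative mesh tending to $0$. So it is asymptotic to $yL(y)$.

Consider any weights $a_k=a_k^0+e_k$ with $e_k>0$ and $\sum e_k\le2$. They satisfy $\sum_{k\le y}ka_k\sim yL(y)$. So $\tau=0$, condition $(C_0)$ holds, and Lemma 7 gives assertion (a). The constants below do not depend on $(e_k)$ or on $i$.

**A large coefficient.** Put $J=J_i$, $R=2^J$ and $\ell=L(R)$. Let $U=\sum_{k<R}k\zeta_k$, where the $\zeta_k$ are independent Poisson variables with means $a_k$. The characteristic function of $U$ has modulus $e^{-\Psi}$, where $\Psi(\theta)=\sum_{k<R}a_k(1-\cos k\theta)$.

Let $\theta_q=2\pi/2^q$ for $1\le q\le J$. The base weights in a block $j<J$ contribute to $\Psi(\theta_q)$ as follows:

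* at most $C\ell\,4^{j-q}$ if $j<q$;
* at most $2\ell$ if $q\le j<q+i$;
* nothing if $j\ge q+i$, by divisibility.

The $e_k$ contribute at most $4$. So $\Psi(\theta_q)\le Ci\ell$. Likewise $\Psi(\xi)\le C\ell$ for $|\xi|\le1/R$. By (16), $\Psi\le Ci\ell$ on the $J$ disjoint intervals $|\theta-\theta_q|\le1/R$.

Let $n^*$ maximise $P(U=n)$. Parseval's identity gives
$$P(U=n^*)\ge\sum_nP(U=n)^2=\frac1{2\pi}\int_0^{2\pi}e^{-2\Psi}\ge\frac JR\,e^{-Ci\ell}.$$
The identity $nP(U=n)=\sum_{k<R}ka_kP(U=n-k)$ shows that $n^*\le EU\le Y:=\lceil3R\ell\rceil$. With $D=\exp\sum_{k<R}a_k$, we have
$$c_{n^*}\ge D\,P(U=n^*)\ge\frac{DJ}R\,e^{-Ci\ell}.$$

**A small coefficient.** By slow variation, $\sum_{k\ge R}a_ke^{-k/R}\le C\ell$. Therefore
$$\sum_{N\le3Y}c_N\le e^{3Y/R}\exp\sum_ka_ke^{-k/R}\le De^{C\ell}.$$
So some $N\in(2Y,3Y]$ has $c_N\le De^{C\ell}/R$. For this $N$,
$$n^*<N/2,\qquad N-n^*>R,\qquad \frac{c_{n^*}}{c_N}\ge Je^{-Ci\ell}\ge J^{1-C/i}. \tag{23}$$

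**The perturbation.** Start with $e_k=2^{-k}$. At stage $s=1,2,\dots$, choose $i$ so large that $J^{1-C/i}\ge4^s$ and $R$ exceeds every previously chosen $N$. Take $n^*$ and $N$ as in (23) for the current weights, and add $2^{-s}$ to $e_{N-n^*}$. The bound $\sum e_k\le2$ is preserved.

A partition of $N$ contains the part $N-n^*$ at most once. So this change adds exactly $2^{-s}c_{n^*}$ to $c_N$, all of it on partitions containing that part. With $c_N$ denoting the value before the change,
$$\mu_N(\text{some part exceeds }N/2)\ge\frac{2^{-s}c_{n^*}}{c_N+2^{-s}c_{n^*}}\ge1-2^{-s}.$$
Later stages change only the weights of sizes larger than $N$, so they do not affect $\mu_N$. The limiting weights therefore satisfy (a) and the first claim of (b).

A partition with a part exceeding $N/2$ has $T(r_Nu)\le N/2+r_Nu$. So (6) would force $\Lambda\le\frac12$, which is impossible. Hence there is no limit shape. ∎

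## References

[B] L. V. Bogachev, Unified derivation of the limit shape for multiplicative ensembles of random integer partitions with equiweighted parts, *Random Structures Algorithms* 47 (2015), 227–266.

[BBCR] J. P. Bell, E. A. Bender, P. J. Cameron, L. B. Richmond, Asymptotics for the probability of connectedness and the distribution of number of components, *Electron. J. Combin.* 7 (2000), R33.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[BKR] A. A. Balkema, C. Klüppelberg, S. I. Resnick, Limit laws for exponential families, *Bernoulli* 5 (1999), 951–968.

[C] J. W. S. Cassels, On the representation of integers as the sums of distinct summands taken from a fixed set, *Acta Sci. Math. (Szeged)* 21 (1960), 111–124.

[CZ] A. Cipriani, D. Zeindler, The limit shape of random permutations with polynomially growing cycle weights, arXiv:1312.3517.

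[DP] S. DeSalvo, I. Pak, Limit shapes via bijections, arXiv:1611.06073.

[EG] M. M. Erlihson, B. L. Granovsky, Limit shapes of Gibbs distributions on the set of integer partitions: the expansive case, arXiv:math/0507343.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[FS] I. Fatkullin, V. Slastikov, Limit shapes for Gibbs ensembles of partitions, arXiv:1801.00812.

[FX] I. Fatkullin, J. Xue, Limit shapes for Gibbs partitions of sets, arXiv:2008.01851.

[P] B. Pittel, On a likely shape of the random Ferrers diagram, *Adv. in Appl. Math.* 18 (1997), 432–488.

[RZ] N. Robles, D. Zeindler, Random permutations with logarithmic cycle weights, arXiv:1806.04700.

[V] A. M. Vershik, Statistical mechanics of combinatorial partitions, and their limit shapes, *Funct. Anal. Appl.* 30 (1996), 90–105.

[Y] Yu. Yakubovich, Ergodicity of multiplicative statistics, arXiv:0901.4655.
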